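\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\be}{{\boldsymbol\eta}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lst}{\leq_{\mathrm{st}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Adverse diversification for L\'evy processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Mao that identifies the L\'evy processes of bounded variation for which diversification increases risk, in first-order stochastic dominance, at every time horizon. Repeatedly halving the horizon shows that such a process has no negative jumps. Laplace transforms then become available, and one identity between them yields both the necessity and the sufficiency of the conditions on the L\'evy tail. We rely neither on a comparison theorem for infinitely divisible distributions nor on small-time asymptotics of tail probabilities. The argument also shows that the dominance is strict for every nondeterministic process, so the original assumption of strict subadditivity can be dropped.
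\end{abstract}

\section{Introduction}

Spreading an exposure over independent risks can be harmful when the risks have infinite mean. A convex combination of iid losses may be stochastically larger than a single loss, and it may keep growing as the weights become more even in the majorization order. These two effects are known as the non-diversification phenomenon and the reverse diversification order. Both were found by \cite{IB05} for positive stable distributions. The first was proved by \cite{CEW25} for infinite-mean Pareto losses, and by \cite{ALO25} and \cite{M25} for wider classes. The second was proved by \cite{CHWZ25} for Pareto losses, and by \cite{CHSZ26} for inverted concave distributions and their compound Poisson sums.

The main theorem of \cite{LM26}, their Theorem 1, decides when a L\'evy process of bounded variation with L\'evy measure $\nu$ shows these effects at all times. Negative jumps must be absent, and $x\mapsto\nu((x^{-1},\infty))$ must be subadditive for the first effect and concave for the second. Their proof, the only one we know of, has four components. Sufficiency is deduced from the comparison theorem of \cite{ST93}. Necessity is deduced from the small-time limits of the upper and lower tail probabilities, taken away from the atoms of the L\'evy measures. Negative jumps are excluded by proving that the transformed lower tail is superadditive and then bounding an integral below by a harmonic series. Strictness in the majorization order is obtained by following an equality case through a chain of $T$-transforms. Our aim is to prove the whole theorem with less.

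The proof given here differs from theirs in three ways.
\begin{enumerate}
\item[1.] Negative jumps are removed first, without examining the L\'evy tails. With two equal weights, the dominance says that $X_t/t$ decreases stochastically when $t$ is halved. As $X_t/t$ tends to the drift when $t\downarrow0$, the process stays above its drift line.
\item[2.] Necessity and sufficiency are proved together. For two subordinators, the Laplace transform of the difference of the distribution functions is that of the difference of the L\'evy tails times an explicit factor; see \eqref{Eq:key}. This one line replaces both the comparison theorem and the tail asymptotics.
\item[3.] Strictness is read off from $\E(e^{-X_t})$, because a nonzero Laplace exponent without drift is strictly concave. This covers both orders at once, and it needs only $\nu\neq0$.
\end{enumerate}

The individual ingredients have precedents. The statement of our Lemma \ref{Lem:comparison} is known; see \cite{ST93}, and also \cite{BR07} and \cite{C16} for related results proved by approximation and coupling. Identity \eqref{Eq:key} is the interpolation formula of \cite{HPS98} for an exponential test function, in which case it is elementary calculus. Formulas of this kind were applied to stochastic orders by \cite{BBM08} and \cite{C16}. For the description of stochastic dominance through Laplace transforms, see \cite{D01}, and for Laplace transforms of weighted sums under majorization, see \cite{Ma00}. The convergence of $X_t/t$ at zero is a weak form of a theorem of \cite{Sh65}, which we reprove, and the stochastic monotonicity of sample means under the reverse diversification order was noted by \cite{CHSZ26}. Finally, the elementary step from the tail inequality \eqref{Eq:criterion} to subadditivity and concavity follows \cite{LM26} and \cite{CHSZ26}. What we add is the way these ideas are combined, above all the early reduction to subordinators, and the sharper strictness statement.

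Section \ref{Sec:notation} fixes notation and lists the textbook facts we use. Section \ref{Sec:main} states and discusses the theorem, and Section \ref{Sec:conc} contains closing remarks. The complete proof is in the Appendix.

\section{Notation and Preliminaries}\label{Sec:notation}

We write $Y\lst Z$ if $\p(Y\leq x)\geq\p(Z\leq x)$ for every $x\in\R$, and we call the dominance \emph{strict} if, in addition, $Y$ and $Z$ have different distributions. Fix $n\geq2$. Let $\Delta_n$ be the set of vectors in $[0,1]^n$ whose coordinates sum to one, and let $\boldsymbol e_1=(1,0,\dots,0)$. For $\bt,\be\in\Delta_n$, the \emph{majorization order} $\bt\preceq\be$ means that, for each $k$, the sum of the $k$ smallest coordinates of $\bt$ is at least the corresponding sum for $\be$. If also $\bt$ is not a permutation of $\be$, we write $\bt\prec\be$. In particular, $\bt\preceq\boldsymbol e_1$ always holds, and $\bt\prec\boldsymbol e_1$ exactly when $\max_i\theta_i<1$.

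Throughout, $\{X_t\}_{t\geq0}$ is a real L\'evy process of bounded variation with drift $\gamma_0$ and L\'evy measure $\nu$. That is, $\int_\R(|x|\wedge1)\nu(\d x)<\infty$ and
$$\E(e^{izX_t})=\exp\left[it\gamma_0z+t\int_\R(e^{izx}-1)\nu(\d x)\right],\quad z\in\R.$$
Given iid copies $\{X_t^{(i)}\}_{t\geq0}$ of this process, put $X_t^{\bt}=\sum_{i=1}^n\theta_iX_t^{(i)}$. The two properties under study are
\begin{align}
X_t&\lst X_t^{\bt}\quad\text{for all $t>0$ and all $\bt\in\Delta_n$},\label{Sup}\\
X_t^{\be}&\lst X_t^{\bt}\quad\text{for all $t>0$ and all $\bt,\be\in\Delta_n$ with $\bt\preceq\be$}.\label{Sub}
\end{align}
The choice $\be=\boldsymbol e_1$ shows that \eqref{Sub} implies \eqref{Sup}. Define the transformed L\'evy tail by
$$h(x)=\nu((x^{-1},\infty))\quad\text{for }x>0,\qquad h(0)=0.$$
This function is finite, nondecreasing and continuous at $0$. It is \emph{subadditive} if $h(a+b)\leq h(a)+h(b)$ for all $a,b>0$.

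Beyond basic probability, we use three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Subordinators} \citep[Theorem 21.5 and Remark 21.6]{S99}. Let $\gamma_0=0$. Then $X_t\geq0$ a.s.\ for all $t$ (equivalently, the paths are nondecreasing) if and only if $\nu((-\infty,0))=0$. Such a process is called a \emph{driftless subordinator}. It satisfies $\E(e^{-uX_t})=e^{-t\psi(u)}$, where $\psi(0)=0$ and, for $u>0$,
$$\psi(u)=\int_{(0,\infty)}(1-e^{-uy})\nu(\d y)=u\int_0^\infty e^{-ux}\nu((x,\infty))\d x.$$
The second equality is Fubini's theorem.

\item[(F2)] \emph{Laplace transforms} \citep[Section XIII.1, Theorems 1a and 2a]{F71}. Let $\mathcal L$ be the class of finite functions on $(0,\infty)$ of the form $u\mapsto\int_{[0,\infty)}e^{-ux}m(\d x)$ for a nonnegative measure $m$. The function determines $m$, and a finite pointwise limit of a sequence in $\mathcal L$ belongs to $\mathcal L$. Convolving the measures shows that $\mathcal L$ is also closed under products.

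\item[(F3)] \emph{Majorization} \citep[Section 3.C.1]{MOA11}. If $\varphi$ is concave on $[0,1]$ and $\bt\preceq\be$, then $\sum_i\varphi(\eta_i)\leq\sum_i\varphi(\theta_i)$. The inequality is strict if $\varphi$ is strictly concave and $\bt\prec\be$. Both claims are Jensen's inequality, as $\bt$ is a convex combination of permutations of $\be$.
\end{enumerate}

\section{Stochastic dominance for L\'evy processes of bounded variation}\label{Sec:main}

The result below is Theorem 1 of \cite{LM26}, with a stronger conclusion about strictness.

\begin{theorem}\label{Th:main}
Let $\{X_t\}_{t\geq0}$ be a L\'evy process of bounded variation with L\'evy measure $\nu$ and arbitrary drift.
\begin{enumerate}[(i)]
\item Property \eqref{Sup} holds if and only if $\nu((-\infty,0))=0$ and $h$ is subadditive.
\item Property \eqref{Sub} holds if and only if $\nu((-\infty,0))=0$ and $h$ is concave on $(0,\infty)$.
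\item Let $\nu\neq0$ and $t>0$. Under the conditions of (i), the dominance in \eqref{Sup} is strict whenever $\max_i\theta_i<1$. Under the conditions of (ii), the dominance in \eqref{Sub} is strict whenever $\bt\prec\be$.
\end{enumerate}
\end{theorem}

\cite{LM26} obtain strictness in case (i) when $h$ is strictly subadditive, and in case (ii) when $h$ is nonlinear. Either hypothesis forces $\nu\neq0$, so both of their statements are contained in (iii). The condition $\nu\neq0$ cannot be weakened, since otherwise $X_t^{\bt}=\gamma_0t$ for every $\bt$. The next example is covered by (iii) but by neither of the earlier hypotheses.

\begin{example}
Take a compound Poisson process with rate $2$ and jumps distributed as $1/U$, where $U$ is uniform on $(0,1)\cup(2,3)$. Then
$$h(x)=\min\{x,1\}+\min\{\max\{x-2,0\},1\}.$$
Let $0<a\leq b$. If $a\leq1$, then $h(a+b)\leq a+h(b)=h(a)+h(b)$, because $h$ is $1$-Lipschitz. If $a>1$, then $h(a+b)\leq2\leq h(a)+h(b)$. So $h$ is subadditive, and \eqref{Sup} is strict whenever $\max_i\theta_i<1$. However, $h$ is not strictly subadditive, as it is linear on $[0,1]$. It is not concave either, as it is constant on $[1,2]$ and then increases.
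\end{example}

\section{Conclusion}\label{Sec:conc}

The characterization of \cite{LM26} follows from the law of large numbers at time zero and one identity for Laplace transforms. The same approach shows that adverse diversification is strict unless the process is deterministic. We use bounded variation from the first step on. For the necessary conditions that survive under unbounded variation, stated separately as Proposition 1 of \cite{LM26}, we refer to their argument.

\section{Appendix}
\subsection{Proofs}

Two lemmas precede the proof of the theorem. The first disposes of negative jumps.

\begin{lemma}\label{Lem:positive}
If $\gamma_0=0$ and $X_t\lst X_{2t}/2$ for all $t>0$, then $\nu((-\infty,0))=0$.
\end{lemma}

\begin{proof}
Since $|s(e^{izx/s}-1)|\leq\min\{|zx|,2s\}$, dominated convergence gives
$$\E(e^{izX_s/s})=\exp\left[\int_\R s(e^{izx/s}-1)\nu(\d x)\right]\to1\quad\text{as }s\downarrow0.$$
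Thus $X_s/s\to0$ in probability. Fix $t>0$ and let $s=2^{-k}t$. Applying the hypothesis $k$ times gives $X_s/s\lst X_t/t$. So, for every $\varepsilon>0$,
$$\p(X_t/t\leq-\varepsilon)\leq\p(X_s/s\leq-\varepsilon)\to0\quad\text{as }k\to\infty.$$
Therefore $X_t\geq0$ a.s.\ for every $t$, and (F1) applies.
\end{proof}

The second lemma supplies necessity and sufficiency at the same time.

\begin{lemma}\label{Lem:comparison}
Let $\{Y_t\}_{t\geq0}$ and $\{Z_t\}_{t\geq0}$ be driftless subordinators with L\'evy measures $\nu_1$ and $\nu_2$. Then $Y_t\lst Z_t$ for all $t>0$ if and only if $\nu_1((x,\infty))\leq\nu_2((x,\infty))$ for all $x>0$.
\end{lemma}

\begin{proof}
We may take the two processes to be independent. Let $\psi_1$ and $\psi_2$ be their Laplace exponents. By (F1), the right-continuous functions
$$g(x)=\nu_2((x,\infty))-\nu_1((x,\infty)),\qquad g_t(x)=\p(Y_t\leq x)-\p(Z_t\leq x)$$
on $(0,\infty)$ have the absolutely convergent Laplace transforms
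$$G(u)=\frac{\psi_2(u)-\psi_1(u)}{u},\qquad G_t(u)=\frac{e^{-t\psi_1(u)}-e^{-t\psi_2(u)}}{u},\qquad u>0.$$
If $g\geq0$, then $G\in\mathcal L$. Conversely, if $G$ is the transform of a measure $m\geq0$, uniqueness in (F2) gives $g_+(x)\d x=g_-(x)\d x+m(\d x)$, where $g_\pm$ are the positive and negative parts of $g$. Then $g\geq0$ almost everywhere, and everywhere by right-continuity. In the same way, $g_t\geq0$ if and only if $G_t\in\mathcal L$. So we must show that $G\in\mathcal L$ if and only if $G_t\in\mathcal L$ for all $t>0$.

By the fundamental theorem of calculus,
\begin{equation}\label{Eq:key}
G_t(u)=G(u)\int_0^te^{-s\psi_1(u)-(t-s)\psi_2(u)}\d s.
\end{equation}
The integral is the Laplace transform of the measure $\int_0^t\p(Y_s+Z_{t-s}\in\cdot\,)\d s$. Hence $G\in\mathcal L$ implies $G_t\in\mathcal L$, by closure under products. If instead $G_t\in\mathcal L$ for all $t>0$, then $G=\lim_{t\downarrow0}G_t/t\in\mathcal L$, by closure under limits.
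\end{proof}

\noindent{\bf Proof of Theorem \ref{Th:main}.}
The drift adds the same constant $\gamma_0t$ to every $X_t^{\bt}$, so we take $\gamma_0=0$. Let $\bt_0=(1/2,1/2,0,\dots,0)$. As $X_t^{\bt_0}$ has the distribution of $X_{2t}/2$, Lemma \ref{Lem:positive} shows that \eqref{Sup}, and hence also \eqref{Sub}, implies $\nu((-\infty,0))=0$. In all three parts we may therefore assume that $\{X_t\}_{t\geq0}$ is a driftless subordinator, with Laplace exponent $\psi$.

Each $\{X_t^{\bt}\}_{t\geq0}$ is then a driftless subordinator with Laplace exponent $\sum_i\psi(\theta_iu)$. Its L\'evy measure is the sum of the images of $\nu$ under the maps $y\mapsto\theta_iy$ with $\theta_i>0$, so it gives mass $\sum_ih(\theta_ix)$ to $(x^{-1},\infty)$. By Lemma \ref{Lem:comparison}, for any $\bt,\be\in\Delta_n$, we have $X_t^{\be}\lst X_t^{\bt}$ for all $t>0$ if and only if
\begin{equation}\label{Eq:criterion}
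\sum_{i=1}^nh(\eta_ix)\leq\sum_{i=1}^nh(\theta_ix)\quad\text{for all }x>0.
\end{equation}

(i) For $\be=\boldsymbol e_1$ and all $\bt\in\Delta_n$, condition \eqref{Eq:criterion} says that $h(\sum_ix_i)\leq\sum_ih(x_i)$ for all $x_1,\dots,x_n\geq0$. Since $n\geq2$ and $h(0)=0$, this is subadditivity.

(ii) If $h$ is concave on $(0,\infty)$, it is concave on $[0,\infty)$ by continuity at $0$, and (F3) gives \eqref{Eq:criterion} whenever $\bt\preceq\be$. Conversely, assume \eqref{Sub} and let $0<a<b$. Take $x=a+b$, $\be=(a/x,b/x,0,\dots,0)$ and $\bt=\bt_0\preceq\be$ in \eqref{Eq:criterion} to get $h(a)+h(b)\leq2h((a+b)/2)$. Iterating this midpoint inequality yields
$$(1-\lambda)h(a)+\lambda h(b)\leq h((1-\lambda)a+\lambda b)$$
for dyadic $\lambda\in(0,1)$. As $h$ is nondecreasing, approximation from below extends it to all $\lambda\in(0,1)$. Thus $h$ is concave.

(iii) The function $u\mapsto1-e^{-uy}$ is strictly concave for each $y>0$, so $\nu\neq0$ makes $\psi$ strictly concave on $[0,\infty)$. If $\bt\prec\be$, then (F3) gives
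$$\E(e^{-X_t^{\bt}})=e^{-t\sum_i\psi(\theta_i)}<e^{-t\sum_i\psi(\eta_i)}=\E(e^{-X_t^{\be}}),$$
and the two distributions differ. This is the claim about \eqref{Sub}, and the case $\be=\boldsymbol e_1$ is the claim about \eqref{Sup}.
\qed

\end{document}
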